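\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tz}{T_{\mathbf 0}}

\title[Reflection and absorption for zero-range processes]
{Reflection and absorption in the diffusive limit of zero-range
processes: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider zero-range processes on a finite set whose jump rate at site
$j$ is proportional to $1+b_j/n+o(1/n)$. For arbitrary real exponents
$b_j$, and without reversibility, we prove that in the diffusive time
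scale the process converges to the unique solution of a martingale
problem on the simplex. The limit is absorbed at the face $\{x_j=0\}$ if
$b_j\ge1$, and spends no time on it if $b_j<1$. We show that absorptions
take place one at a time. When all exponents are smaller than $1$, the
sites of a proper subset $A$ can be simultaneously empty if and only if
$\sum_{j\in A}(1-b_j)<2$.
\end{abstract}

\maketitle

\section{Introduction}

Zero-range processes with jump rates of the form $1+b/n$ are a basic
model of condensation \cite{gss,bl}. Beltr\'an, Jara and Landim
\cite{bjl} studied them on a fixed finite set, with $N$ particles, in the
time scale $N^2$. For $b>1$ they showed that the fractions of particles
converge to a diffusion on the simplex which is absorbed at each face it
meets, and they characterized this diffusion by a martingale problem.
Beltr\'an, Choi and Landim \cite{bcl} corrected a step of that proof and
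extended the result to $b=1$. They state the case $b<1$, in which
reflection is expected, as an open problem.

This article determines the limit for every real $b$. The exponent may
also depend on the site, so that reflection and absorption can occur in
the same system.

\smallskip\noindent{\bf Reflected diffusions}.
Close to the face $\{x_j=0\}$ the $j$-th coordinate should behave as a
Bessel process of dimension $1-b_j$. For $0<b_j<1$ such a process is
reflected, but it is not a semimartingale. Its singular drift acts on the
other coordinates in an oblique direction, and several faces may be
reached at the same time. There is therefore no Skorohod decomposition to
work with, and the main task is to control the process at intersections
of faces.

Some cases with $b<1$ are known. For constant rates, where $b=0$, the
model is a closed Jackson network, and Chen and Mandelbaum \cite{cm}
proved convergence to a Brownian motion with oblique reflection of the
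type introduced in \cite{hr}. In one dimension, Bessel limits of chains
with a drift of order $1/n$ go back to Lamperti \cite{lam}; see also
\cite{bk}. L\'epingle \cite{lep} studied oblique Bessel processes in a
quadrant in the repulsive regime, which corresponds to negative
exponents.

\smallskip\noindent{\bf Results}.
The two main theorems assert that the martingale problem is well posed,
and that its solution is the limit of the zero-range processes from any
initial condition. Two further theorems describe the paths. One of them
excludes the simultaneous absorption of two sites, a question left open
in \cite[Section 2.7, Remark C]{bjl}. The other identifies the faces
visited by the reflected diffusion.

The proof is an induction on the number of sites. Near an intersection of
faces, a change of measure reduces the problem to the origin of an
orthant, where scaling and the Krein--Rutman theorem apply. This scheme
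was used by Taylor and Williams \cite{tw} for semimartingale reflecting
Brownian motions, following \cite{bp,kw}. The trace construction, and the
idea of producing test functions by mollifying functions which are
constant along the directions of the drift, come from \cite{bjl}.

The additional ingredient is a count of excursions. The probability of
escaping from distance $r$ of the origin of an orthant is of order
$r^\alpha$. Comparing this with the product invariant measure, we find
that $\alpha=(2-\sum_j(1-b_j))^+$. The strict inequality $\alpha<2$
prevents the particle system from sticking to the boundary. A similar
count gives a short proof of absorption for $b_j\ge1$. The proofs of the
results of \cite{bjl,bcl} are not needed below.

\section{Notation and Results}
\label{sec2}

\noindent{\bf \ref{sec2}.1. Zero-range processes.}
Let $S=\{1,\dots,L\}$, $L\ge2$. Let $r(j,k)$ be the jump rates of an
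irreducible Markov chain on $S$, with $r(j,j)=0$, and let $(m_j)$ be a
positive invariant measure. Consider functions $g_j:\bb N\to\bb R_+$ such
that $g_j(0)=0$ and
\begin{equation}\label{rates}
\lim_{n\to\infty} n\Big(\frac{g_j(n)}{m_j}-1\Big)\;=\;b_j\;\in\;\bb R\;.
\end{equation}
In the zero-range process $\eta_t$, a particle moves from $j$ to $k$ at
rate $g_j(\eta_t(j))\,r(j,k)$. When there are $N$ particles,
$\eta_{tN^2}/N$ takes its values in
\[
\Sigma\;=\;\Big\{x\in\bb R_+^S:\sum_j x_j=1\Big\}\;.
\]
We write $\bb P^N_x$ for its law starting from $x$, and $X_t$ for the
coordinate process. The sets of \emph{reflecting} and \emph{absorbing}
sites are
\[
R\;=\;\{j:b_j<1\}\;,\qquad Z\;=\;\{j:b_j\ge1\}\;.
\]

\smallskip\noindent{\bf \ref{sec2}.2. Martingale problem.}
Let $a_{jk}=-m_jr(j,k)$ for $j\ne k$, and $a_{jj}=m_j\sum_kr(j,k)$. Define
\begin{equation}\label{gen}
D_j\;=\;\sum_k a_{jk}\,\partial_k\;,\qquad
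\mf LH\;=\;\sum_{j,k}a_{jk}\,\partial_j\partial_kH
\;-\;\sum_j\one\{x_j>0\}\,\frac{b_j}{x_j}\,D_jH\;.
\end{equation}
If all exponents are equal, this is the operator of \cite{bjl}. The
domain $\mc D_S$ used there consists of the functions $H\in C^2(\Sigma)$
for which each $\one\{x_j>0\}\,D_jH/x_j$ is continuous. We work with the
smaller space $\mc D$ of smooth functions $H$ such that, for every $j$,
$D_jH$ vanishes in a neighborhood of $\{x_j=0\}$.

\begin{definition}\label{def}
A probability measure $\bb P$ on $C(\bb R_+,\Sigma)$ is a \emph{solution}
if
\begin{equation}\label{mart}
M^H_t\;=\;H(X_t)-H(X_0)-\int_0^t\mf LH(X_s)\,ds
\end{equation}
is a martingale for all $H\in\mc D$. A solution is \emph{regular} if
$\int_0^\infty\one\{X_t(j)=0\}\,dt=0$ almost surely for every $j\in R$.
\end{definition}

\begin{theorem}\label{t1}
For all $(b_j)\in\bb R^S$ and $x\in\Sigma$, exactly one regular solution
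$\bb P_x$ starts at $x$. Under $\bb P_x$, \eqref{mart} is a martingale for
all $H\in\mc D_S$. The family $\{\bb P_x\}$ is weakly continuous in $x$ and
has the strong Markov property.
\end{theorem}

\noindent{\bf \ref{sec2}.3. Absorption.}
Let $T_j=\inf\{t\ge0:X_t(j)=0\}$, and let $X^B$ be the vector of
coordinates of $X$ in $B\subset S$.

\begin{theorem}\label{t2}
The following assertions hold under $\bb P_x$, for every $x\in\Sigma$.
\begin{itemize}
\item[(a)] Almost surely, $X_t(k)=0$ for all $k\in Z$ and $t\ge T_k$. If
$x$ vanishes on $A\subset Z$ and $B=S\setminus A$, then $X^B$ is the
regular solution associated to the trace of the underlying chain on $B$,
with the same $m_j$ and $b_j$.
\item[(b)] Almost surely, if $k\in Z$ and $0<T_k<\infty$, the only
coordinates other than $k$ which vanish at time $T_k$ are those $j\in Z$
for which $T_j<T_k$.
\item[(c)] If $R\ne\varnothing$, then $T_k<\infty$ almost surely for all
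$k\in Z$.
\end{itemize}
\end{theorem}

\noindent{\bf \ref{sec2}.4. Reflection.}
By the previous result, if $R\ne\varnothing$ the process eventually
evolves as a diffusion whose sites are all reflecting. For a set $A$ of
sites, let
\[
d(A)\;=\;\sum_{j\in A}(1-b_j)\;.
\]

\begin{theorem}\label{t3}
Assume that $b_j<1$ for all $j$. The Dirichlet distribution with
parameters $(1-b_j)_{j\in S}$ is invariant. For every $x\in\Sigma$ and
$\varnothing\subsetneq A\subsetneq S$,
\[
\bb P_x\big[X^A_t=0\text{ for some }t>0\big]\;=\;
\begin{cases}1&\text{if }d(A)<2\;,\\ 0&\text{if }d(A)\ge2\;.\end{cases}
\]
\end{theorem}

\noindent{\bf \ref{sec2}.5. The scaling limit.}

\begin{theorem}\label{t4}
Assume \eqref{rates}, with arbitrary real exponents. If $x_N\to x\in\Sigma$,
then $\bb P^N_{x_N}$ converges to $\bb P_x$ in the Skorohod topology.
\end{theorem}

\noindent{\bf \ref{sec2}.6. Remarks.}

\smallskip\noindent{\sl A. Regularity:}
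The condition is void if $R=\varnothing$, so Theorems \ref{t1} and
\ref{t4} contain the corresponding results of \cite{bjl,bcl}. If
$R\neq\varnothing$ it cannot be dropped. Indeed, take $j\in R$ and
$k\ne j$. The derivatives $D_i$, $i\ne k$, span the tangent space of
$\Sigma$, so every $H\in\mc D$ is constant near the vertex $e_k$. The path
which stays at $e_k$ thus defines a solution, and it is not regular.

\smallskip\noindent{\sl B. Equal exponents:}
If $b_j=b<1$ for all $j$, then $\ell<L$ given sites become empty together
if and only if $b>1-2/\ell$. In particular, although there is no
condensation, the diffusion visits the vertices of the simplex as soon as
$b>(L-3)/(L-1)$. For $b=0$, Theorem \ref{t3} agrees with the result of
Williams \cite{w} that skew-symmetric reflected Brownian motions avoid
intersections of faces.

\smallskip\noindent{\sl C. Scope:}
Uniqueness is understood in law, and $S$ is fixed. We do not treat
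pathwise uniqueness or the limit $L\to\infty$.

\section{Networks and harmonic extension}
\label{sec3}

The induction runs over a class of models which also contains systems
exchanging particles with a reservoir. From now on the letter $r$ denotes
a radius, $|x|=\sum_j|x_j|$, and $c$, $C$ are positive constants which may
change from line to line.

\smallskip\noindent{\bf \ref{sec3}.A Networks.}
Let $V$ be a finite set, and $a$ a $V\times V$ matrix with $a_{jk}\le0$ for
$j\ne k$. We call $a$
\begin{itemize}
\item \emph{open} if $a\one\ge0$, $a^{\rm t}\one\ge0$, and
$\xi\cdot a\xi>0$ for all $\xi\ne0$;
\item \emph{closed} if $a\one=a^{\rm t}\one=0$, and $\xi\cdot a\xi>0$ for
all nonconstant $\xi$.
\end{itemize}
Denote by $a_j$ the $j$-th row of $a$, and by $a_{\rm s}$ its symmetric
part. A \emph{network} is an open or closed matrix together with functions
$\gamma_j:\bb N\to\bb R_+$ such that $\gamma_j(0)=0$ and
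$n(\gamma_j(n)-1)\to b_j\in\bb R$. Particles jump from $j$ to $k$ at rate
$-a_{jk}\gamma_j(\eta(j))$, leave the system from $j$ at rate
$(a\one)_j\gamma_j(\eta(j))$, and enter it at $k$ at rate
$(a^{\rm t}\one)_k$. The model of Section \ref{sec2} is a closed network
with $\gamma_j=g_j/m_j$.

Put $\Sigma=\{x\in\bb R_+^V:|x|=1\}$. The state space is $E=\Sigma$ in the
closed case and $E=\bb R_+^V$ in the open case. The operator $\mf L$, the
domain $\mc D$, the sets $R$, $Z$ and (regular) solutions are defined as
before, with the requirement that functions in $\mc D$ have compact
support. Let
\[
\tau_r\;=\;\inf\{t\ge0:|X_t|\ge r\}\;,\qquad
\Tz\;=\;\inf\{t\ge0:X_t=0\}\;.
\]
A solution is \emph{regular off the origin} if
$\int_0^\infty\one\{X_t(j)=0,\,X_t\ne0\}\,dt=0$ almost surely for all
$j\in R$.

Given the past up to a finite stopping time $\tau$, the conditional law of
the shifted path is almost surely a solution starting at $X_\tau$
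\cite[Theorem 1.2.10]{sv}. It inherits both forms of regularity. We use
this fact, and the pasting of solutions at stopping times
\cite[Section 6.1]{sv}, without further mention.

Let $\bb P^N_x$ be the law of $\eta_{tN^2}/N$, and $\mf L_N$ its generator.
In the open case $N\ge1$ may be any real number. A \emph{limit point} at
$x$ is a weak limit of $\bb P^N_{x_N}$ along some sequence $N\to\infty$,
$x_N\to x$. In the open case, the classes of solutions, of regular
solutions and of limit points are invariant under the scaling
$X_t\mapsto\lambda^{-1}X_{\lambda^2t}$. We shall prove the following
result.

\begin{proposition}\label{main}
For every network, at most one regular solution starts at each point, and
every limit point is a regular solution.
\end{proposition}

\noindent{\bf \ref{sec3}.B Subnetworks and traces.}
If $A\subsetneq V$, or if $a$ is open, the submatrix $a_{AA}$ is open. We
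call the corresponding network the \emph{subnetwork} on $A$.

An open matrix has a nonnegative inverse. Indeed, if $a\xi\ge0$, then
$0\le\xi^-\cdot a\xi\le-\xi^-\cdot a\xi^-$, so that $\xi^-=0$.

Let $A\subsetneq V$ and $B=V\setminus A$. The harmonic extension of
$\xi\in\bb R^B$ is the vector $\hat\xi$ equal to $\xi$ on $B$ and to
$-a_{AA}^{-1}a_{AB}\xi$ on $A$. It satisfies $(a\hat\xi)_A=0$ and
$(a\hat\xi)_B=a^B\xi$, where
\[
a^B\;=\;a_{BB}-a_{BA}\,a_{AA}^{-1}\,a_{AB}\;.
\]
The off-diagonal entries of $a^B$ are nonpositive. Moreover,
$\xi\cdot a^B\xi=\hat\xi\cdot a\hat\xi$ and
$a^B\one=(a\one)_B-a_{BA}a_{AA}^{-1}(a\one)_A$, with a similar formula for
the transpose. Hence $a^B$ is open if $a$ is open, and closed if $a$ is
closed. It defines the \emph{trace network} on $B$. In the setting of
Section \ref{sec2}, the numbers $-a^B_{jk}/m_j$ are the jump rates of the
trace chain \cite[Section 3]{bjl}.

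Define $\Upsilon(x)_k=\hat e_k\cdot x$, $k\in B$. This linear map sends $E$
to the state space of the trace network, and $\Upsilon(x)-x_B$ depends
only on $x_A$. If $D^B_j$ and $\mf L^B$ are the operators of the trace
network, then for smooth $f$,
\begin{equation}\label{ups}
\begin{gathered}
D_j(f\circ\Upsilon)=0\quad(j\in A)\;,\qquad
D_j(f\circ\Upsilon)=(D^B_jf)\circ\Upsilon\quad(j\in B)\;,\\
\mf L(f\circ\Upsilon)(x)=\mf L^Bf(x_B)\quad\text{if }x_A=0\;.
\end{gathered}
\end{equation}
The last identity follows from $\hat e_k\cdot a\hat e_l=a^B_{kl}$.

\section{The domain of the generator}

Taylor's formula gives, for $H$ of class $C^2$ with compact support,
\begin{equation}\label{tay}
\mf L_NH\;=\;\sum_{j,k}a_{jk}\partial_j\partial_kH
+\sum_j\{\gamma_j(Nx_j)-1\}\{\Delta_jH-N D_jH\}+o(1)\;,
\end{equation}
uniformly in $x$, where
$2\Delta_j=-\sum_{k\ne j}a_{jk}(\partial_k-\partial_j)^2+(a\one)_j\partial_j^2$.
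The remainder is bounded by $C\|{\rm Hess}\,H\|_\infty$.

\begin{lemma}\label{cut}
Let $G\subset E$ be compact and $r>0$, with $r\le1$ in the closed case.
There is $\chi\in\mc D$, $0\le\chi\le1$, which equals $1$ near $G$ and
vanishes at distance at least $r$ from $G$, such that
$|\mf L\chi|+|\mf L_N\chi|\le Cr^{-2}$. The constant depends only on the
network.
\end{lemma}

\begin{proof}
Suppose that $a$ is open. Since $a$ is positive definite, for every
$x\in\bb R^V$ there is a unique $y$ such that
\[
y\ge0\;,\qquad\pi(x):=x+\sum_jy_ja_j\ge0\;,\qquad y\cdot\pi(x)=0\;;
\]
see \cite[Section 3.1]{cps}. For two such solutions
$(y-y')\cdot(\pi(x)-\pi(x'))\le0$, so $y$ and $\pi$ are Lipschitz. Also,
$\pi$ is the identity on $E$. If $x_j<0$ then $y_j>0$, because
$a_{kj}\le0$ for $k\ne j$, and $\pi(x+ta_j)=\pi(x)$ for $|t|<y_j$. Thus
$\pi$ is constant in the direction $a_j$ on $\{x_j<0\}$.

If $a$ is closed, consider a point $x$ of the hyperplane $\sum_jx_j=1$
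close to $E$. Choose $k$ with $x_k>1/(2|V|)$, set $y_k=0$, and define the
other $y_j$ by means of the subnetwork on $V\setminus\{k\}$. Then
$\pi(x)_l>0$ whenever $x_l>1/(2|V|)$. By uniqueness, $y$ does not depend on
$k$, and $\pi$ has the same properties as above near $E$.

Let $\delta=cr$. Put $\Lambda x=x-2\delta\one$ in the open case, and
$\Lambda x=(x-2\delta\one)/(1-2\delta|V|)$ in the closed case. Take a
continuous $f:E\to[0,1]$ equal to $1$ within distance $r/3$ of $G$ and to
$0$ beyond distance $2r/3$. Let $\chi$ be the convolution, in the affine
hull of $E$, of $f\circ\pi\circ\Lambda$ with a smooth mollifier of radius
$\delta$. If $c$ is small, $\chi$ takes the required values.

By construction $D_j\chi=0$ on $\{x_j<\delta\}$, and the first and second
derivatives of $\chi$ are bounded by $C/\delta$ and $C/\delta^2$. The
estimates follow from \eqref{gen}, \eqref{tay} and
$|\gamma_j(n)-1|\le C/(1+n)$.
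\end{proof}

The space $\mc D$ is an algebra. Consequently,
\begin{equation}\label{qv}
\langle M^H,M^F\rangle_t\;=\;2\int_0^t(\nabla H\cdot a_{\rm s}\nabla F)(X_s)\,ds
\end{equation}
under every solution. Call a smooth function $F$ \emph{admissible} on a
relatively open set $O\subset E$ if each $D_jF$ vanishes near every point
of $O\cap\{x_j=0\}$. In this case $\chi F\in\mc D$ for a cutoff $\chi$
supported in $O$. Thus \eqref{mart} and \eqref{qv} apply to $F$ until the
process leaves any given compact subset of $O$. In particular, in the
interior of $E$ a solution is a nondegenerate diffusion with smooth
coefficients.

\begin{lemma}\label{disp}
Under every solution and under every $\bb P^N_x$, for all finite stopping
times $\tau$ and all $r,t>0$,
\[
\bb P\Big[\sup_{s\le t}|X_{\tau+s}-X_\tau|\ge r\,\Big|\,\ms F_\tau\Big]
\;\le\;Ct/r^2\;.
\]
\end{lemma}

\begin{proof}
Condition on $\ms F_\tau$, take $G=\{X_\tau\}$ in Lemma \ref{cut}, and stop
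the martingale associated to $\chi$ when the displacement reaches $r$.
\end{proof}

\begin{lemma}\label{cross}
Let $z$ be a linear function, nonnegative on $E$, and let $0<r\le1$. Denote
by $\theta_1<\theta_2<\cdots$ the times at which $z(X)$ completes an
upcrossing of $[r/2,r]$. Under every solution,
\[
\bb E\big[\#\{i:\theta_i\le T\}\big]\;\le\;\frac C{r^2}\,
\bb E\int_0^{T+1}\one\{r/2<z(X_s)<2r\}\,ds\;,
\]
where $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
By Lemma \ref{disp} there is $c\le1$ such that, with conditional
probability at least $1/2$, $z(X)$ stays in $(r/2,2r)$ during
$[\theta_i,\theta_i+cr^2]$. The intervals for which this happens are
disjoint.
\end{proof}

\begin{lemma}\label{trace}
Let $A\subsetneq V$ and $B=V\setminus A$. If $X^A\equiv0$ under a solution,
then $X^B$ is a solution for the trace network on $B$.
\end{lemma}

\begin{proof}
Let $f$ belong to the domain of the trace network. By \eqref{ups},
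$F=f\circ\Upsilon$ is admissible on $O=\{|x_A|<\delta\}$ if $\delta$ is
small. Take a cutoff $\chi$ supported in $O$ and equal to $1$ near
$\{x:x_A=0,\ x_B\in{\rm supp}\,f\}$. Then $\chi F\in\mc D$ coincides with
$F$ near $\{x_A=0\}$, and \eqref{ups} gives the result.
\end{proof}

\begin{proposition}\label{tight}
If the initial distributions are tight, the laws of $\eta_{tN^2}/N$ are
tight, and every weak limit as $N\to\infty$ is a solution. In the closed
case \eqref{mart} is, under such a limit, a martingale for all
$H\in\mc D_S$. The limit points starting in a given compact set form a
weakly compact family.
\end{proposition}

\begin{proof}
Tightness follows from Lemma \ref{disp} and Aldous' criterion. The limits
have continuous paths because the jumps are bounded by $2/N$. The last
assertion follows from tightness and a diagonal argument.

Fix $H$ in $\mc D$ or $\mc D_S$, and $\epsilon>0$. We construct
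$\varphi\in C_c^\infty(E)$ such that
\begin{equation}\label{corr}
|\Delta_jH-D_j\varphi|\;\le\;\epsilon\quad\text{on }\{x_j=0\}\;,
\quad j\in V\;.
\end{equation}
Cover the support of $H$ by finitely many balls, with centers $x^i$. Choose
them so small that each $\Delta_jH$ oscillates by at most $\epsilon$ on
each ball, and that the $i$-th ball meets $\{x_j=0\}$ only if $x^i_j=0$.
Lemma \ref{cut} provides a subordinate partition of unity
$\chi_i\in\mc D$ on the support of $H$, of the form
$\chi_i=\psi_i\prod_{l<i}(1-\psi_l)$ with cutoffs $\psi_i$. Since open
matrices are invertible, there is a linear function $\ell_i$ with
$D_j\ell_i=\Delta_jH(x^i)$ for all $j$ such that $x^i_j=0$. The function
$\varphi=\sum_i\chi_i\ell_i$ satisfies \eqref{corr}.

By \eqref{rates}, and because $\one\{x_j>0\}D_jH/x_j$ is continuous and
vanishes on $\{x_j=0\}$, the term $N\{\gamma_j(Nx_j)-1\}D_jH$ converges
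uniformly to $b_j\one\{x_j>0\}D_jH/x_j$. Hence, by \eqref{tay},
\[
\mf L_N(H+\varphi/N)\;=\;\mf LH+
\sum_j\{\gamma_j(Nx_j)-1\}\{\Delta_jH-D_j\varphi\}+o(1)\;.
\]
The factor $\gamma_j(Nx_j)-1$ is bounded, and tends to $0$ uniformly away
from $\{x_j=0\}$. By \eqref{corr}, the sum is at most $C\epsilon$ in
absolute value for large $N$. Pass to the limit in the martingale
associated to $H+\varphi/N$, and then let $\epsilon\to0$.
\end{proof}

\section{Absorption at the boundary}

Fix $k\in Z$ and a set $A\ni k$, with $A\ne V$ in the closed case. Let $u$
be the vector which vanishes outside $A$, and which on $A$ is the multiple
of $a_{AA}^{-1}e_k$ with $u_k=1$. Then $u\ge0$, $(au)_j=0$ for
$j\in A\setminus\{k\}$, and $\kappa:=(au)_k=u\cdot au>0$. Set
\[
z(x)\;=\;u\cdot x\;\ge\;x_k\;,\qquad
O_\epsilon\;=\;\{x\in E:x_k>0,\ x_j>\epsilon\text{ for all }j\notin A\}\;.
\]
Every smooth function of $z$ is admissible on $O_\epsilon$. Since
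$b_k\ge1$, there is $M=M(\epsilon)$ such that, whenever $\phi'\ge0$,
\begin{equation}\label{bes}
\mf L\,\phi(z)\;\le\;\kappa\Big\{\phi''(z)-\frac{\phi'(z)}z+M\phi'(z)\Big\}
\quad\text{on }O_\epsilon\;.
\end{equation}

\begin{proposition}\label{abs}
Under every solution, $X_t(k)=0$ for all $k\in Z$ and $t\ge T_k$.
\end{proposition}

\begin{proof}
Suppose that a path has an excursion of the $k$-th coordinate away from
$0$, starting at time $s$. Let $A$ be the set of coordinates which vanish
at time $s$. Then, for some positive rationals $\epsilon$, $h$, $T$, the
path belongs to the event
\[
\ms E\;=\;\big\{\exists\,s<t\le T:\ z(X_s)=0,\ z(X_t)=h,\
X\in O_\epsilon\text{ on }(s,t]\big\}\;.
\]
It is enough to show that each such event is negligible.

The right-hand side of \eqref{bes} vanishes for
$\phi(v)=\int_0^vwe^{-Mw}\,dw$. So $\phi(z(X))$ is a nonnegative local
supermartingale until the exit from $O_\epsilon$. Starting from a point of
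$O_\epsilon$ with $z=r<h$, the probability that $z(X)$ reaches $h$ before
this exit is at most $\phi(r)/\phi(h)\le Cr^2$.

On $\ms E$, this must happen after one of the times $\theta_i\le T$ of
Lemma \ref{cross}. Therefore
\[
\bb P[\ms E]\;\le\;C\,\bb E\int_0^{T+1}\one\{0<z(X_s)<2r\}\,ds\;,
\]
which tends to $0$ with $r$.
\end{proof}

\begin{lemma}\label{quick}
Let $k\in Z$, $x^*_k=0$ and $t>0$. Then $\bb P[T_k>t]\to0$ as $x\to x^*$,
uniformly over the solutions $\bb P$ starting at $x$.
\end{lemma}

\begin{proof}
Let $A$ be the set of vanishing coordinates of $x^*$, and let $\epsilon$ be
less than half of each of the others. Apply \eqref{qv} and \eqref{bes} with
$\phi(v)=v$. Until the exit from $O_\epsilon$,
\[
0\;<\;z(X_s)\;\le\;z(x)+\sqrt{2\kappa}\,\beta_s+\kappa Ms\;,
\]
for a standard Brownian motion $\beta$. Since $z(x)\to0$, the exit time
tends to $0$ in probability. By Lemma \ref{disp}, the probability that the
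exit is caused by a coordinate outside $A$ also tends to $0$.
\end{proof}

\begin{lemma}\label{acc}
Let $\bb P$ be a solution, regular off the origin, starting at $x\ne0$. Let
$A=\{k\in Z:x_k=0\}$. If $U$ is relatively open in $E$ and meets the face
$\{y\in E:y_A=0\}$, then $X$ enters $U$ before $\Tz$ with positive
probability.
\end{lemma}

\begin{proof}
By Proposition \ref{abs} and Lemma \ref{trace}, the process stays on this
face and is a nondegenerate diffusion in its relative interior. By
regularity, it lies in this relative interior at some time before $\Tz$.
The relative interior is convex and meets $U$, so the support theorem
applies.
\end{proof}

The event in Lemma \ref{acc} is open in path space, so its probability is
lower semicontinuous in $\bb P$.

\begin{lemma}\label{face}
Assume that $R$ and $Z$ are nonempty, and let $\sigma=\max_{k\in Z}T_k$.
Let $\ms C$ be a weakly compact family of solutions which are regular off
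the origin and start on $\Sigma$. Then
\[
\inf_{\bb P\in\ms C}\bb P\big[\sigma<\infty,\ |X_\sigma|\ge1/2\big]\;>\;0\;.
\]
\end{lemma}

\begin{proof}
Take $e\in\Sigma$ with $e_Z=0$. By Lemmas \ref{quick} and \ref{disp}, there
is a ball $U$ centered at $e$ such that the event has probability at least
$1/2$ under every solution starting in $\overline U$. By Lemma \ref{acc}
and compactness, the probability of entering $U$ is bounded below on
$\ms C$. If the event occurs for the path shifted at the entrance time in
$\overline U$, it also occurs for the original path, provided that the
entrance takes place before $\Tz$ and that some coordinate in $Z$ has not
yet been absorbed.

To cover the case in which all of $Z$ is absorbed earlier, restrict the
paths to $\{|x|>1/2\}$ until they enter $U$. The proof of Lemma \ref{acc}
applies to this open event as well: the set $\{|x|>1/2\}$ is convex in $E$
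and contains the starting point and $e$. On this event, together with the
event for the shifted path, all absorptions occur while $|X|\ge1/2$.
\end{proof}

\section{Uniqueness}
\label{sec6}

We prove Proposition \ref{main} by induction on $|V|$, the case
$V=\varnothing$ being trivial. \emph{In this section and the next we assume
it for all networks with fewer sites than $V$.} By Proposition \ref{tight},
each of these networks has a unique regular solution from every point.
This solution is weakly continuous in the starting point, is strong Markov,
and is the limit of the corresponding chains.

\subsection{Away from the origin}

\begin{lemma}\label{off}
Every limit point is regular off the origin.
\end{lemma}

\begin{proof}
Fix $j\in R$, $i\ne j$, $0\le s<T$ and $\epsilon,M>0$. Let
\[
\Phi_\delta\;=\;\one\{|X_s|<M\}\int_s^T
\one\Big\{X_t(j)<\delta,\ \inf_{s\le v\le t}X_v(i)>\epsilon\Big\}\,dt\;.
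\]
From time $s$ until $X(i)$ drops to $\epsilon$, replace $\gamma_i$ by $1$.
In the modified chain, the coordinates in $A=V\setminus\{i\}$ evolve as the
subnetwork on $A$. We have changed rates of order $N^2$ by a factor
$1+O(1/\epsilon N)$. Hence the density of the original law with respect to
the modified one has second moment at most $\exp(CT/\epsilon^2)$. By the
Cauchy--Schwarz inequality,
\[
\big(\bb E^N_{x_N}\Phi_\delta\big)^2\;\le\;C\sup_{|y|\le M}
\bb E^{A,N}_y\int_0^T\one\{X_t(j)\le\delta\}\,dt\;,
\]
where the right-hand side refers to the subnetwork.

This bound vanishes as $N\to\infty$ and then $\delta\to0$. Otherwise, by
upper semicontinuity, some limit point of the subnetwork would not be
regular. Since $\Phi_\delta$ is lower semicontinuous,
$\bb E\Phi_\delta\to0$ under any limit point for $V$. It remains to let
$i$, $s$, $T$, $\epsilon$, $M$ range over a countable set.
\end{proof}

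Let $\zeta=\Tz\wedge\min_{k\in Z}T_k$.

\begin{lemma}\label{loc}
Let $A\subsetneq V$, and let $O$ be a bounded, relatively open set whose
closure lies in $\{x_j>0\text{ for all }j\notin A\}$. Let $\bb P$ be a
solution, regular off the origin, starting at $x\in O$. Fix $t_0>0$, and let
$\tau$ be the minimum of $t_0$, $\zeta$ and the exit time from $O$.
\begin{itemize}
\item[(a)] There is a measure $\bb Q$ on $\ms F_\tau$, equivalent to
$\bb P$, with $\bb E[(d\bb Q/d\bb P)^2]\le e^{C(O)t_0}$ and the following
property. Under $\bb Q$ and up to time $\tau$, $X^A$ is the regular
solution of the subnetwork on $A$, and $\Upsilon(X)$ is a Brownian motion.
\item[(b)] If $A\subset R$, the law of $X_{\cdot\wedge\tau}$ under $\bb P$
depends only on $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Before $\tau$ the process spends no time on the boundary of $E$. Let
$\varnothing=G_0\subset G_1\subset\cdots$ be compact sets exhausting the
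interior of $E$. Let $M^n$ be the vector martingale \eqref{mart} associated
to a smooth map which is the identity near $G_n$ and has compact support in
the interior. Define
\begin{equation}\label{bm}
W_t\;=\;\sum_{n\ge1}\int_0^{t\wedge\tau}
\one\{X_s\in G_n\setminus G_{n-1}\}\,dM^n_s\;.
\end{equation}
By \eqref{qv}, $W$ is a Brownian motion with covariance $2a_{\rm s}$,
stopped at $\tau$. Moreover $M^H=\int\nabla H(X)\cdot dW$ up to $\tau$ for
every $H$ admissible near $\overline O$, since the difference has zero
quadratic variation.

The drift $\beta(x)=-\sum_{j\notin A}b_ja_j/x_j$ is bounded on $O$ and lies
in the range of $a_{\rm s}$. Girsanov's theorem gives a measure $\bb Q$,
satisfying the moment bound, under which
$\widetilde W_t=W_t+\int_0^{t\wedge\tau}\beta(X_s)\,ds$ is a stopped
Brownian motion. Up to time $\tau$,
\[
dH(X)\;=\;\nabla H(X)\cdot d\widetilde W+(\mf LH-\beta\cdot\nabla H)(X)\,dt\;.
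\]
Taking for $H$ the coordinates of $\Upsilon$, we get from \eqref{ups} that
$\Upsilon(X)=\Upsilon(x)+\Upsilon(\widetilde W)$. Taking $H(x)=f(x_A)$, with
$f$ in the domain of the subnetwork, we see that $X^A$ solves the
martingale problem of the subnetwork up to $\tau$. Continue $X^A$ after
$\tau$ by the regular solution of the subnetwork, and call the resulting
process $Y$. It is a regular solution, which proves (a).

Suppose that $A\subset R$. Formula \eqref{bm}, applied to $Y$ without
stopping, defines a Brownian motion $W^Y$. It is a functional of $Y$, and it
equals $\widetilde W^A$ up to $\tau$. Write
$\widetilde W=\Gamma\widetilde W^A+W^\perp$, with the matrix $\Gamma$ chosen
so that $W^\perp$ and $\widetilde W^A$ are orthogonal. Continue $W^\perp$
after $\tau$ by an independent Brownian motion with the same covariance.

By L\'evy's theorem, $W^Y$ and $W^\perp$ are independent Brownian motions in
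a common filtration. So $W^Y$ remains a Brownian motion when the whole path
of $W^\perp$ is added to the initial $\sigma$-field. The martingales
\eqref{mart} of $Y$ are stochastic integrals with respect to $W^Y$. Hence
the conditional law of $Y$ given $W^\perp$ is a regular solution. By the
induction hypothesis, $Y$ is independent of $W^\perp$.

Thus the law of $(Y,W^\perp)$ does not depend on $\bb P$. The map
$x\mapsto(x_A,\Upsilon(x))$ is injective, so $\tau$, $X_{\cdot\wedge\tau}$
and $d\bb P/d\bb Q$ are fixed functionals of this pair. This proves (b).
\end{proof}

\begin{lemma}\label{zeta}
Two solutions which are regular off the origin and start at the same point
have the same law up to time $\zeta$.
\end{lemma}

\begin{proof}
Every point $x\ne0$ with $x_k>0$ for all $k\in Z$ has a neighborhood to
which Lemma \ref{loc}(b) applies, with $A$ the set of its vanishing
coordinates. Cover a compact set of such points by finitely many of these
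neighborhoods, and condition at the successive exit times. This determines
the law until the exit from the compact set. Then let the compact set
increase.
\end{proof}

\subsection{The escape exponent}
\label{sub62}

In this subsection and the next, the network is open and $Z=\varnothing$.
By Lemmas \ref{off} and \ref{zeta}, for each $x\ne0$ there is a
well-defined law $\bb P^0_x$ of the process stopped at $\Tz$. The family is
scale invariant and strong Markov. It is measurable in $x$, because the
compact sets of limit points at $x$ have a closed graph and so admit a
Borel selection. Define
\[
(\Pi f)(x)\;=\;\bb E^0_x\big[f(X_{\tau_2}/2)\,;\,\tau_2<\Tz\big]\;,
\qquad x\in\Sigma\;.
\]

\begin{lemma}\label{kr}
There are $\alpha\ge0$ and a probability measure $\nu$ on $\Sigma$ such that
\begin{gather}
c\,(|x|/r)^\alpha\;\le\;\bb P^0_x[\tau_r<\Tz]\;\le\;C\,(|x|/r)^\alpha\;,
\qquad0<|x|\le r\;,\label{esc}\\
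\Pi^nf/\Pi^n1\;\longrightarrow\;\nu(f)\quad\text{uniformly, for all }
f\in C(\Sigma)\;.\label{ratio}
\end{gather}
If $\alpha=0$, then $\Tz=\infty$ almost surely under each $\bb P^0_x$.
\end{lemma}

\begin{proof}
We first show that $\Pi$ is a compact operator on $C(\Sigma)$. For
$\|f\|_\infty\le1$, let $h_f(x)$ be the expectation defining $\Pi f$, now
for all $0<|x|<2$. These functions are bounded by $1$ and are
$\mf L$-harmonic in the interior of $E\cap\{|x|<2\}$. By interior elliptic
estimates, they are locally equicontinuous there.

Let $x_n\to x$ in $\Sigma$, and choose a limit point at each $x_n$. Along a
subsequence, these laws converge to a limit point at $x$. Realize them by
processes $X^n\to X$ which converge almost surely. Given $\epsilon>0$, by
Lemma \ref{off} there is $t>0$ such that, with probability at least
$1-\epsilon$, $X_t$ is an interior point and $1/2<|X_s|<3/2$ for $s\le t$.
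On this event $\sup_f|h_f(X^n_t)-h_f(X_t)|\to0$. By the Markov property at
time $t$,
\[
\limsup_n\,\sup_f|h_f(x_n)-h_f(x)|\;\le\;C\epsilon\;.
\]
So the image of the unit ball is equicontinuous, and $\Pi$ is compact.

The process enters the interior immediately. By the support theorem,
$\Pi f$ is strictly positive if $f\ge0$, $f\ne0$. The Krein--Rutman theorem
\cite{kr} states that, for such an operator, the spectral radius $\lambda$
is a positive, algebraically simple eigenvalue, that it has a strictly
positive eigenfunction $\psi$, and that the rest of the spectrum lies in a
smaller disc. After normalizing $\psi$, we obtain
$\lambda^{-n}\Pi^nf\to\nu(f)\psi$ uniformly, for a probability measure
$\nu$. This gives \eqref{ratio}.

Write $\lambda=2^{-\alpha}$; then $\alpha\ge0$ because $\Pi1\le1$. Since
$\Pi^n1(x)=\bb P^0_x[\tau_{2^n}<\Tz]$, scaling and monotonicity give
\eqref{esc}.

Assume that $\lambda=1$. The function $\Pi(\max\psi-\psi)$ is nonpositive at
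a maximum point of $\psi$, so $\psi$ is constant. Then $\Pi1=1$, and
$\tau_{2^n}<\Tz$ for all $n$ almost surely. Hence $\Tz=\infty$.
\end{proof}

We now bring in the invariant measure. Write $d=d(V)>0$.

\begin{lemma}\label{aux}
There are $t_0>0$ and a regular solution $\bb P^*$, with $0<|X_0|\le1$
almost surely, such that
\[
\bb P^*[|X_t|\le r]\le Cr^d\quad(t\ge0,\ r>0)\;,\qquad
\bb P^*[|X_t|\le r]\ge cr^d\quad(t\le t_0,\ r\le1/2)\;.
\]
\end{lemma}

\begin{proof}
Solutions depend only on $a$ and $(b_j)$, so we may choose
$\gamma_j(n)=n/(n-b_j)$, $n\ge1$. Let
\begin{equation}\label{mu}
\mu(\eta)\;=\;\prod_j\prod_{n=1}^{\eta(j)}\frac1{\gamma_j(n)}
\;=\;\prod_j\frac{\Gamma(\eta(j)+1-b_j)}{\eta(j)!\;\Gamma(1-b_j)}\;.
\end{equation}
Then $\mu(\eta)\gamma_j(\eta(j))=\mu(\eta-e_j)$ if $\eta(j)\ge1$. This shows
that the off-diagonal jump rates of the networks with matrices $a$ and
$a^{\rm t}$ are adjoint with respect to $\mu$. Both networks have the
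bounded total jump rate
$\sum_ja_{jj}\gamma_j(\eta(j))+\one\cdot a\one$. Hence their semigroups are
adjoint.

Let $\mu_N$ be the image of $N^{-d}\mu$ under $\eta\mapsto\eta/N$. It
converges vaguely to a measure $\rho$ with density proportional to
$\prod_jx_j^{-b_j}$, and $\rho(|x|\le r)$ is a constant multiple of $r^d$.
Start the chain from $\mu_N$ conditioned on $\{|x|\le1\}$. At time $t$, its
density at $y$ with respect to $\mu_N$ is a constant of order one times the
probability that the adjoint chain, started at $y$, satisfies $|X_t|\le1$.
This density is bounded. By Lemma \ref{disp}, it is bounded below for
$|y|\le1/2$ and $t\le t_0$.

Let $\bb P^*$ be a weak limit. It is a solution by Proposition \ref{tight},
and it satisfies both bounds. It is regular because its marginals are
dominated by $C\rho$.
\end{proof}

\begin{proposition}\label{alpha}
We have $\alpha\le(2-d)^+$. In particular, $\alpha<2$.
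\end{proposition}

\begin{proof}
Assume that $\alpha>0$, and work under $\bb P^*$. By Lemma \ref{aux} and
Fatou's lemma, almost surely $X_n$ does not tend to $0$ along the integers.
By the lower bound in \eqref{esc} and L\'evy's zero-one law, the path is
almost surely unbounded. By the upper bound, $\Tz<\infty$ almost surely.
Hence, for some $T$, the event
\[
\ms E\;=\;\{\exists\,s<t\le T:\ X_s=0,\ |X_t|=1,\ X\ne0\text{ on }(s,t]\}
\]
has positive probability.

Let $r<1$, and consider the times $\theta_i$ of Lemma \ref{cross} for
$z(x)=|x|$. On $\ms E$, after one of the times $\theta_i\le T$ the process
reaches level $1$ before the origin. By \eqref{esc} and Lemmas \ref{cross}
and \ref{aux},
\[
0\;<\;\bb P^*[\ms E]\;\le\;C\,r^{\alpha}\,r^{-2}\,r^{d}\;.
\]
Letting $r\to0$ gives $\alpha\le2-d$.
\end{proof}

\subsection{Starting from the origin}

\begin{lemma}\label{orig}
At most one regular solution starts at $0$.
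\end{lemma}

\begin{proof}
Let $\bb P$ be such a solution. For $r>0$, set $\sigma^r_0=0$. Let
$\theta^r_i$ be the first time after $\sigma^r_{i-1}$ at which $|X|=r$, and
$\sigma^r_i$ the first time after $\theta^r_i$ at which $X=0$.

Let $\epsilon=2^{-n}r$, $n\ge1$. Decomposing according to the interval
$[\theta^\epsilon_i,\sigma^\epsilon_i]$ which contains $\tau_r$, we get
\[
\bb E\big[f(X_{\tau_r}/r)\,;\,\tau_r<\infty\big]\;=\;
\sum_i\bb E\big[(\Pi^nf)(X_{\theta^\epsilon_i}/\epsilon)\,;\,
\theta^\epsilon_i<\tau_r\big]\;.
\]
Compare this with the same identity for $f=1$, and let $n\to\infty$. By
\eqref{ratio}, the left-hand side equals $\nu(f)\,\bb P[\tau_r<\infty]$.

This applies to the conditional laws at the times $\sigma^r_{i-1}$. Thus,
given $\ms F_{\sigma^r_{i-1}}$ and $\theta^r_i<\infty$, the piece of the
path between $\theta^r_i$ and $\sigma^r_i$ has law
$\int\bb P^0_{ry}\,\nu(dy)$. If $\theta^r_i=\infty$, take as the $i$-th
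piece an independent sample from this law. The pieces are then independent
and identically distributed. Let $X^r$ be their concatenation, in which
everything after a piece of infinite length is discarded. The law of $X^r$
does not depend on $\bb P$.

The path $X^r$ is obtained from $X$ by deleting the intervals
$[\sigma^r_{i-1},\theta^r_i)$, and by appending the extra pieces if one of
these intervals is infinite. The time deleted before $T$ is at most
$\int_0^T\one\{|X_t|<r\}\,dt$, which tends to $0$ with $r$ by regularity.
Hence $X^r_t\to X_t$ in probability for each $t$. This determines $\bb P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}, uniqueness]
Consider an arbitrary network on $V$. Suppose first that $x_k=0$ for some
$k\in Z$. By Proposition \ref{abs}, this coordinate remains equal to $0$. By
Lemma \ref{trace}, the other coordinates, if there are any, form a regular
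solution for a network with fewer sites. Their law is therefore determined.

For a general starting point, Lemma \ref{zeta} determines the law up to
$\zeta$. If $\zeta<\infty$, then either an absorbing coordinate vanishes at
$\zeta$, or the network is open, $Z=\varnothing$ and $X_\zeta=0$. The
conditional law after $\zeta$ is determined by the previous paragraph in
the first case, and by Lemma \ref{orig} in the second.
\end{proof}

\section{Existence}

By Lemma \ref{off}, it remains to prove that limit points spend no time at
the origin when the network is open and $R\ne\varnothing$. We assume these
two conditions until the end of the induction step. The set $Z$ is
arbitrary.

\begin{lemma}\label{low}
There are $\alpha<2$ and $c>0$ such that
$\bb P[\sup_t|X_t|>K]\ge cK^{-\alpha}$ for all $K\ge1$ and all limit points
$\bb P$ at points $x$ with $|x|\ge1$.
\end{lemma}

\begin{proof}
By scaling we may suppose that $|x|=1$. If $Z=\varnothing$, use \eqref{esc}
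and Proposition \ref{alpha}. Otherwise, apply Lemma \ref{face} to the family
of limit points starting on $\Sigma$. With probability bounded below, all
the sites of $Z$ have been absorbed at a time when $|X|\ge1/2$. From then
on, $X^R$ is a solution for the trace network on $R$, and it is regular off
the origin. That network is open and has no absorbing site, so \eqref{esc}
and Proposition \ref{alpha} apply to it.
\end{proof}

\begin{lemma}\label{exit}
There is $C$ such that $\bb E^N_x[\tau_r]\le Cr^2$ for all $N$, all $x$ and
all $r\ge1/N$.
\end{lemma}

\begin{proof}
Since $\alpha<2$, we can fix $K\ge2$ such that $p:=2K^{-2}$ is strictly
smaller than the bound $cK^{-\alpha}$ of Lemma \ref{low}. There are $t_0$
and $N_0$ such that
\begin{equation}\label{step}
\bb P^N_x[\tau_K\le t_0]\;\ge\;p\qquad\text{for }N\ge N_0,\ |x|\ge1\;.
\end{equation}
Otherwise we could find $N_n\to\infty$, $t_n\to\infty$ and
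$1\le|x_n|\le K$ violating this bound. Any resulting limit point would
satisfy $\bb P[\sup_t|X_t|>K]\le p$, contrary to Lemma \ref{low}.

Let $\mc T(n)$ be the maximum, over the initial configurations, of the
expected time which the unscaled chain needs to hold at least $n$
particles. It is finite, because particles enter the system at the constant
rate $\one\cdot a\one>0$ and all the rates are bounded. Wait until there
are at least $N$ particles, and then for a further time $t_0N^2$. By
\eqref{step} and the strong Markov property,
\[
\mc T(KN)\;\le\;\mc T(N)+t_0N^2+(1-p)\,\mc T(KN)\;,\qquad N\ge N_0\;.
\]
As $pK^2=2$, this reads
\[
\frac{\mc T(KN)}{(KN)^2}\;\le\;\frac12\Big(\frac{\mc T(N)}{N^2}+t_0\Big)\;.
\]
By iteration and monotonicity, $\mc T(n)\le Cn^2$ for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}, regularity of limit points]
Let $\epsilon>0$ and $N\ge1/\epsilon$. By Lemma \ref{exit}, from any point
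the chain reaches level $\epsilon$ within time $2C\epsilon^2$ with
probability at least $1/2$. By Lemma \ref{disp}, it then stays above
$\epsilon/2$ for a time $c\epsilon^2$ with probability at least $1/2$. So,
for $h=(2C+c)\epsilon^2$,
\[
\bb E^N_x\Big[\frac1h\int_0^h\one\{|X_s|\ge\epsilon/2\}\,ds\Big]\;\ge\;c_1\;,
\]
where $c_1>0$ does not depend on $\epsilon$, $N$ or $x$.

Let $\bb P$ be a limit point. Apply this bound at time $t$, with a weight
$f(X_t)$, where $f:E\to[0,1]$ is continuous. Pass to the limit by upper
semicontinuity, and let $f$ decrease to the indicator of the origin. We
obtain
\[
\bb E\Big[\one\{X_t=0\}\,\frac1h\int_t^{t+h}\one\{X_s\ne0\}\,ds\Big]
\;\ge\;c_1\,\bb P[X_t=0]\;.
\]
Integrate over $t\in[0,T]$ and let $h\to0$. By Lebesgue's differentiation
theorem the left-hand side tends to $0$. Thus $\bb P$ spends no time at the
origin, and the induction is complete.
\end{proof}

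\begin{proof}[Proof of Theorems \ref{t1} and \ref{t4}]
By Proposition \ref{tight}, limit points exist at every $x$. By Proposition
\ref{main}, they all coincide with the unique regular solution $\bb P_x$.
This gives existence, uniqueness and convergence. The extension to
$\mc D_S$ and the weak continuity in $x$ follow from Proposition
\ref{tight}. The strong Markov property follows from uniqueness, since
conditional laws of regular solutions are regular solutions.
\end{proof}

\section{Additional properties}

We now write $\bb P_x$ for the regular solution of any network.

\begin{proof}[Proof of Theorem \ref{t2}]
Assertion (a) follows from Proposition \ref{abs} and Lemma \ref{trace}.
Assertion (c) follows from Lemma \ref{face}, the Markov property and
L\'evy's zero-one law.

For (b), consider first an open network with at least two sites and
$Z\ne\varnothing$. Let $\sigma=\min_{k\in Z}T_k$, so that $\sigma\le\Tz$.
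We claim that
\begin{equation}\label{first}
\inf_{y\ne0}\bb P_y[\sigma<\Tz]\;>\;0\;.
\end{equation}
By scaling and compactness, it is enough to find a lower bound near each
$y\in\Sigma$. If an absorbing coordinate of $y$ vanishes, Lemmas \ref{quick}
and \ref{disp} provide one. If not, take $e\in\Sigma$ with a vanishing
absorbing coordinate. By Lemma \ref{acc} and weak continuity, from all
points close to $y$ the process enters a small ball around $e$ before $\Tz$
with probability bounded below. The previous case then applies.

Start from $y\ne0$, and let $\tau^-_n$ be the first time at which
$|X|\le1/n$. Then $\tau^-_n\uparrow\Tz$, and
$\bb P_y[\sigma<\Tz\,|\,\ms F_{\tau^-_n}]$ converges to
$\one\{\sigma<\Tz\}$. On $\{\sigma=\Tz<\infty\}$ these conditional
probabilities are bounded below, by \eqref{first}. Therefore
\begin{equation}\label{null}
\bb P_y[\sigma=\Tz<\infty]\;=\;0\;.
\end{equation}

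Return to the simplex. By (a) and the strong Markov property, it suffices to
show that exactly one coordinate vanishes at time $\zeta$ when
$0<\zeta<\infty$. Suppose that, with positive probability, the set of
coordinates vanishing at that time is $A$, with $|A|\ge2$. Then, for some
rational $s$ and some set $O$ as in Lemma \ref{loc}, this happens with
positive probability while $s<\zeta$ and $X\in O$ on $[s,\zeta]$. Apply
Lemma \ref{loc}(a) at time $s$. For the subnetwork on $A$ we obtain a
contradiction with \eqref{null}.
\end{proof}

\begin{proposition}\label{exact}
For an open network with $Z=\varnothing$, the exponent of Lemma \ref{kr} is
$\alpha=(2-d(V))^+$.
\end{proposition}

\begin{proof}
In view of Proposition \ref{alpha}, we have to prove that $d\ge2-\alpha'$
for every $\alpha'>\alpha$. By \eqref{esc}, there is $K\ge2$ such that
$\bb P_x[\tau_{2K}<\Tz]>K^{-\alpha'}$ for all $x\in\Sigma$. By weak
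continuity and compactness, there is $\kappa\in(0,1/2)$ such that, from
every point of $\Sigma$, level $K$ is reached before level $\kappa$ with
probability at least $K^{-\alpha'}$.

Let $s=K^{-n}$. By scaling and iteration, from level $s$ the process reaches
level $1$ before level $\kappa s$ with probability at least $s^{\alpha'}$.
Lemma \ref{exit} passes to the limit, so that $\bb E_x[\tau_s]\le Cs^2$.
Hence, from any point, the expected time spent in $\{|x|\le\kappa s\}$
before $\tau_1$ is at most $Cs^{2-\alpha'}$.

By Lemma \ref{cross}, the expected number of upcrossings of $[1/2,1]$ by
$|X|$ before time $t_0$ is finite under $\bb P^*$. Together with Lemma
\ref{aux}, this gives
\[
c\,s^d\;\le\;\bb E^*\int_0^{t_0}\one\{|X_t|\le\kappa s\}\,dt\;\le\;
C\,s^{2-\alpha'}\;.
\]
It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose the rates of Lemma \ref{aux}. By the computation made there, the
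measure \eqref{mu} conditioned on having $N$ particles is stationary. After
rescaling, it converges to the Dirichlet distribution with parameters
$1-b_j$. This distribution is therefore invariant, by Theorem \ref{t4}.

Suppose that $d(A)\ge2$. If $A\subset A'\subsetneq S$, then $d(A')\ge2$. By
Proposition \ref{exact} and Lemma \ref{kr}, the subnetwork on $A'$ does not
hit its origin from any other point. By regularity, there is a countable
dense set of times $s$ at which $X_s$ is almost surely an interior point.
Assume that the set of coordinates vanishing at some time $t>0$ is $A'$.
Then, for one of these times $s<t$, the path stays during $[s,t]$ in one of
countably many sets $O$ associated to $A'$ as in Lemma \ref{loc}. By part
(a) of that lemma, this has probability $0$.

Suppose that $d(A)<2$, so that the subnetwork on $A$ has an exponent
$\alpha>0$. Let $x^*$ be a point whose set of vanishing coordinates is $A$.
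Let $O$ be a ball of small radius $\delta$ centered at $x^*$, and consider
the measure $\bb Q$ of Lemma \ref{loc}. By \eqref{esc} and the bound
$\bb E[\tau_\epsilon]\le C\epsilon^2$, the subnetwork started at $x_A$ hits
the origin before level $\epsilon$ and before time $t_0$, except with
probability
\[
C(|x_A|/\epsilon)^\alpha+C\epsilon^2/t_0\;.
\]
The Brownian motion $\Upsilon(X)$ moves by less than $c\delta$ before time
$t_0$, except with probability $Ct_0/\delta^2$.

Choose first $t_0$, then $\epsilon$, and then a neighborhood $U$ of $x^*$,
each small enough. For every $x\in\overline U$, the process $X^A$ then hits
$0$ by time $\tau$ with $\bb Q$-probability at least $1/2$. By the moment
bound of Lemma \ref{loc}, $\bb P_x[X^A\text{ hits }0]\ge c$ on
$\overline U$. Lemma \ref{acc} and compactness extend this bound to all of
$\Sigma$. By the Markov property and L\'evy's zero-one law, $X^A$ almost
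surely vanishes at arbitrarily large times.
\end{proof}

\end{document}
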